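\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1,X\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\oc}{\overline{c}}

\begin{document}

\title{A short proof of rate and model double robustness\\ for $\ell_1$ regularized estimators of causal contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smucler, Rotnitzky and Robins showed that parameters with a bilinear influence function admit cross-fitted $\ell_1$ regularized estimators that are both rate and model doubly robust. We give one short proof of this result. It covers linear, non-linear and mixed links, approximate sparsity and estimated weights. The main step bounds the curvature of the loss from below by the empirical mean of the absolute value of a linear form. That bound is global and homogeneous, so the convergence rates of the nuisance estimators follow from a single inequality, with no cone condition, localization or peeling. The proof also shows that several of the original regularity conditions are unnecessary, and it yields an explicit tuning parameter that does not depend on the confidence level.
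\end{abstract}

\section{Introduction}

The starting point of this paper is a line of work \citep{Farrell,DML,Tan,Ning} on inference about treatment effects when the covariates outnumber the observations. The estimators in these articles depend on two nuisance functions $a$ and $b$, typically fitted with an $\ell_1$ penalty, and they can be doubly robust in two senses. An estimator is \emph{rate} doubly robust if it is asymptotically normal whenever the product of the two estimation errors is $o_P(n^{-1/2})$. It is \emph{model} doubly robust if it remains asymptotically normal when either one of the two working models is wrong. \citet{SRR}, hereafter SRR, constructed estimators with both properties for every parameter with a bilinear influence function, a class that contains the counterfactual means.

Most of the work in SRR goes into the rate $\sqrt{s\log(p)/n}$ for an $\ell_1$ regularized fit with a non-linear link and estimated weights. The difficulty is that the sparsity $s$ may be as large as $o(n/\log p)$, so the error in the fitted linear predictor is not uniformly small. SRR first show that the estimation error lies in a cone, using a uniform upper bound on the empirical Gram matrix. They then establish restricted strong convexity on a neighborhood of the target, by means of four truncations, a concentration inequality and peeling. Finally they localize by convexity.

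Our goal is to replace this argument by a much shorter one, without weakening the conclusion. The proof rests on three observations.
\begin{enumerate}
\item The Bregman divergence of the loss at a displacement $y$ dominates a multiple of $t|y|-t^2/2$, for every $t\in[0,1]$. One therefore needs to control only an empirical mean of $|y|$, and the contraction inequality does so in all directions at once. Taking $t$ of the order of the desired rate finishes the argument.
\item The approximation error is split into its mean, which is small in $\ell_2$, and a centered part, which the penalty absorbs. The error in the weights affects only the mean of the score. No upper bound on the empirical Gram matrix is then needed for non-linear links.
\item After cross-fitting, model double robustness is a statement about a population mean, and it follows from a Taylor expansion.
\end{enumerate}
The only external tools are four textbook inequalities, stated in Appendix C, and the classical limit theorems. No lemma from the proofs in SRR is used.

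Sections \ref{sec:setup}--\ref{sec:models} recall the parameters, the estimators and the models. Section \ref{sec:results} states the main theorem and checks that it contains Theorems 1--7 of SRR. Section \ref{sec:lit} reviews earlier work and credits the ideas we borrow, and Section \ref{sec:disc} concludes. Appendix A treats the nuisance estimators, Appendix B proves the main theorem, and Appendix C proves four auxiliary lemmas.

\section{The setup}\label{sec:setup}

We observe $n$ i.i.d.\ copies of $O$, which includes a covariate vector $Z$. The law of $O$ may change with $n$. Let $S$ and $S_0$ be known statistics, with $S$ of constant sign, and let $h\mapsto m_a(O,h)$ and $h\mapsto m_b(O,h)$ be known linear maps on $L_2(P_Z)$. For functions $f,g,h$ of $Z$ put
\begin{gather*}
\Upsilon(f,g)=Sfg+m_a(O,f)+m_b(O,g)+S_0,\\
U_a(f,h)=Sfh+m_b(O,h),\qquad U_b(f,h)=Sfh+m_a(O,h).
\end{gather*}
The parameter of interest is $\chi=E\,\Upsilon(a,b)$, where the nuisance functions $a,b\in L_2(P_Z)$ satisfy
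\begin{equation}\label{eq:orth}
E\,U_a(a,h)=E\,U_b(b,h)=0\qquad\text{for all }h\in L_2(P_Z).
\end{equation}
This is the setting of SRR. Their parameters have influence function $\Upsilon(a,b)-\chi$ in a non-parametric model, and they take \eqref{eq:orth} from \citet{RSR}. We assume \eqref{eq:orth} and use no other property of the class. For example, for the mean of an outcome $Y$ missing at random with response indicator $D$, one has $S=-D$, $m_a(O,h)=h$, $m_b(O,h)=DYh$, $S_0=0$, $a=E(Y\mid D=1,Z)$ and $b=1/P(D=1\mid Z)$.

\section{The estimators}\label{sec:est}

Let $X=\phi(Z)\in\R^p$, $p\ge2$, be the vector of regressors. For $c\in\{a,b\}$ write $\oc$ for the other letter. Let $\varphi_c$ be a link that does not depend on $n$, and let $\psi_c$ be its antiderivative. A \emph{fit for $c$ with weight $w=w(Z)$}, on a subsample with empirical measure $\mathbb{P}'$, is any minimizer over $\theta\in\R^p$ of
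\begin{equation}\label{eq:loss}
\mathbb{P}'\big[Sw\,\psi_c(\ip{\theta})+\langle\theta,m_{\oc}(O,wX)\rangle\big]+\lambda\nm{\theta}_1 .
\end{equation}
Here $m_{\oc}$, and later $U_c$, act on vectors coordinatewise. As in SRR, signs are chosen so that \eqref{eq:loss} is convex. Replacing $\Upsilon$ by $-\Upsilon$, or $\varphi_c(x)$ by $\varphi_c(-x)$, only changes the signs of the estimates. Hence we may assume that $S\geq0$, $\varphi_c'>0$ and $w>0$.

Split the sample into two or three folds of equal size. Hold out the $i$th fold and call the rest the training sample. A coefficient $\widehat\theta_c$ is computed from the training sample by one of two rules.
\begin{itemize}
\item[(U)] $\widehat\theta_c$ is the fit for $c$ with weight $1$ on the whole training sample.
\item[(W)] There are two training folds. On one of them compute a \emph{preliminary} fit $\widehat\beta$ for $\oc$ with weight $1$. On the other compute the fit for $c$ with weight $\varphi_{\oc}'(\ip{\widehat\beta})$. Exchange the two folds, and let $\widehat\theta_c$ be the average of the two weighted fits.
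\end{itemize}
Put $\widehat c=\varphi_c(\ip{\widehat\theta_c})$. The estimator $\widehat\chi$ is the average over $i$ of the empirical mean of $\Upsilon(\widehat a,\widehat b)$ on the $i$th fold. The estimator $\widehat V$ is the average of the corresponding empirical variances. The three procedures of SRR are the following.
\begin{itemize}
\item $\widehat\chi_{lin}$: two folds, both links are the identity, and both functions use (U).
\item $\widehat\chi_{nonlin}$: three folds, and both functions use (W).
\item $\widehat\chi_{mix}$: three folds, and one link is the identity. The function with that link uses (W) and the other uses (U).
\end{itemize}
Thus (U) is used for $c$ only when $\varphi_{\oc}'\equiv1$. We speak of the \emph{linear case} for $\widehat\chi_{lin}$ and of the \emph{non-linear case} for the other two.

\section{Models}\label{sec:models}

Throughout, $0<k<K$ are constants that do not depend on $n$. We write $\nm{\cdot}_q$ for norms of vectors, $\nm{\cdot}_0$ for the number of non-zero coordinates, and $\nm{\cdot}_{L_q}$ for norms of random variables.

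\begin{definition}[Approximate sparsity]
Let $s\ge1$ be integers such that $r=\sqrt{s\log(p)/n}\to0$. A function $f(Z)$ is \emph{$s$-sparse} for the link $\varphi$, with \emph{coefficient} $\theta^*$, if $\nm{\theta^*}_0\le s$ and
\begin{align*}
&\nm{f-\varphi(\ip{\theta^*})}_{L_2}\le Kr&&\text{in the linear case,}\\
&\nm{f-\varphi(\ip{\theta^*})}_{L_8}\le Kr\ \text{ and }\ \nm{\theta^*}_2\le K&&\text{in the non-linear case.}
\end{align*}
\end{definition}

Put $r_c=\sqrt{s_c\log(p)/n}$. The first of the next two conditions leads to rate double robustness, and the second to model double robustness.

\begin{condition}[Condition R: both models are correct]
The function $a$ is $s_a$-sparse for $\varphi_a$, and $b$ is $s_b$-sparse for $\varphi_b$. In this case we set $b^0=b^1=b$.
\end{condition}

\begin{condition}[Condition M: the model for $b$ may be wrong]
The function $a$ is $s_a$-sparse for $\varphi_a$ with coefficient $\theta_a^*$, and
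\[
\nm{a-\varphi_a(\ip{\theta_a^*})}_{L_2}\le Kr_a^2,\qquad \sqrt n\,r_a^2\to0 .
\]
There is a function $b^1$, $s_b$-sparse for $\varphi_b$, such that
\begin{equation}\label{eq:foc}
E\,U_b(b^1,w^*X)=0,\qquad\text{where }w^*=\varphi_a'(\ip{\theta_a^*}).
\end{equation}
If $a$ uses rule (W), there is also a function $b^0$, $s_b$-sparse for $\varphi_b$, with $E\,U_b(b^0,X)=0$.
\end{condition}

Each fit in Section \ref{sec:est} now has a \emph{target}. It is $a$ for every fit for $a$. It is $b^0$ for the preliminary fits for $b$, and $b^1$ for the other fits for $b$.

\section{Asymptotic results}\label{sec:results}

\subsection*{Notation}

We write $\Pn$ for the empirical mean, $\mathbb{G}_n=\sqrt n(\Pn-E)$, and $\nm{Y}_{\psi_2}=\sup_{q\in\mathbb{N}}q^{-1/2}\nm{Y}_{L_q}$. The letter $C$ denotes constants that do not depend on $n$. A function $h:\R\to\R$ is \emph{admissible} if it does not depend on $n$ and
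\[
|h(x)-h(y)|\le Ke^{K(|x|+|y|)}|x-y|\qquad\text{for all }x,y .
\]

\subsection{Rate and model double robustness}

\begin{condition}[Condition Lin]
$E(S\mid Z)\le K$ almost surely. For $s=s_a$ and for $s=s_b$:
\begin{itemize}
\item[a)] $E\ip{u}^2\le K\nm{u}_2^2$ whenever $\nm{u}_0\le s$;
\item[b)] there are integers $d$ with $d/s\to\infty$ such that, with probability tending to one, on each training sample $k\nm{u}_2^2\le\mathbb{P}'[S\ip{u}^2]\le K\nm{u}_2^2$ whenever $\nm{u}_0\le d$.
\end{itemize}
\end{condition}

\begin{condition}[Condition NLin]
$\nm{S}_{L_4}\le K$. For every unit vector $u$, $\nm{\ip{u}}_{\psi_2}\le K$ and $E[S\ip{u}^2]\ge k$. The links and their derivatives are admissible.
\end{condition}

\begin{condition}[Condition S]
For each fit, say for $c$ and with target $f$,
\[
E\max_{j\le p}\big\{\Pn\,U_c(f,wX_j)^2\big\}^{1/2}\le K .
\]
Here $w=1$ if the fit is unweighted. If it is weighted, the bound holds for all $w=\varphi_{\oc}'(\ip{\beta})$ with $\nm{\beta-\beta^*}_2\le1$, where $\beta^*$ is the coefficient of the target of the preliminary fit.
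\end{condition}

\begin{condition}[Condition E]\
\begin{itemize}
\item \textbf{(E.1)} $\nm{U_a(a,h)}_{L_2}+\nm{U_b(b^1,h)}_{L_2}\le K\nm{h}_{L_2}$ for all $h\in L_2(P_Z)$.
\item \textbf{(E.2)} $\sigma^2\equiv\operatorname{Var}\Upsilon(a,b^1)\ge k$ and $E|\Upsilon(a,b^1)-\chi|^3\le K$.
\end{itemize}
\end{condition}

\begin{theorem}\label{thm:main}
Let $\widehat\chi$ be $\widehat\chi_{lin}$, $\widehat\chi_{nonlin}$ or $\widehat\chi_{mix}$, computed with
\[
48K\sqrt{\log(p)/n}\le\lambda=O\big(\sqrt{\log(p)/n}\big).
\]
Assume Condition Lin in the linear case and Condition NLin in the non-linear case. Assume Condition R or Condition M, together with Conditions S and E.1. Let $\overline s_b=s_b$ if Condition R is assumed or if $b$ uses rule (U), and let $\overline s_b=\max(s_a,s_b)$ otherwise. Then:

(1) With probability tending to one all the fits exist, and
\[
\sqrt n(\widehat\chi-\chi)=\mathbb{G}_n\Upsilon(a,b^1)+O_P\Big(\sqrt{\frac{s_a\overline s_b}{n}}\,\log p\Big)+o_P(1).
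\]

(2) If also Condition E.2 holds and $\sqrt{s_a\overline s_b/n}\,\log p\to0$, then $\sqrt n(\widehat\chi-\chi)/\sigma\rightsquigarrow N(0,1)$.

(3) Under the assumptions of (2), $\widehat V/\sigma^2\to1$ in probability, so $\sqrt n(\widehat\chi-\chi)/\widehat V^{1/2}\rightsquigarrow N(0,1)$.
\end{theorem}

In $\widehat\chi_{mix}$ either function may carry the identity link. The family of estimators is therefore symmetric in $a$ and $b$, which gives the following.

\begin{corollary}\label{cor:sym}
Theorem \ref{thm:main} also holds with the roles of $a$ and $b$ exchanged.
\end{corollary}

\subsection{Relation to the original statements}

Theorems 1, 3 and 5 of SRR are Theorem \ref{thm:main} under Condition R. Their Theorems 2, 4 and 6 are Theorem \ref{thm:main} under Condition M, and their Theorem 7 is Corollary \ref{cor:sym}. The remainder terms agree in all seven cases. Their hypotheses imply ours, after enlarging $K$, as follows.

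\begin{itemize}
\item Conditions R and M follow from Lin.L.1, NLin.L.1 and their versions for a wrong model. There $b^0$ and $b^1$ are defined by minimizing the population loss, and our equations are the first order conditions. One may differentiate under the expectation because the loss is quadratic in the linear case and $X$ is sub-Gaussian in the non-linear case.
\item Condition Lin follows from Lin.L.3--5, with $d=\lceil s\log(n)/2\rceil$. Condition NLin follows from NLin.L.4, NLin.L.6, NLin.Link.1--3 and their bound on $ES^4$.
\item In the linear case Condition S is Lin.L.2. In the non-linear case, let $\mathcal R$ be the Riesz representer of $h\mapsto E\,m_{\oc}(O,h)$ and write
\[
U_c(f,wX_j)=w(Sf+\mathcal R)X_j+\{m_{\oc}(O,wX_j)-\mathcal RwX_j\}.
\]
The empirical $L_2$ norm of the first term is at most $(\Pn w^4)^{1/4}\{\Pn[(Sf+\mathcal R)X_j]^4\}^{1/4}$. Its expected maximum over $j$ is bounded, by Cauchy--Schwarz, NLin.L.2 and Lemma \ref{lem:mom} below. The second term is the subject of NLin.L.7. For a wrong model use parts 2 and 4 of NLin.L.W, Mix.L.W or Mix.L.W.a. If $m_{\oc}(O,h)=S_{\oc}h$ for a statistic $S_{\oc}$, one may take $\mathcal R=S_{\oc}$, and the second term vanishes.
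\item Condition Lin.E.1 and its versions say that the left side of E.1 tends to zero whenever $\nm{h}_{L_2}\to0$. By linearity in $h$, this is equivalent to E.1 for large $n$. Condition E.2 is part a) of Lin.E.2 and its versions.
\end{itemize}

\begin{remark}
We read the conditions of SRR as their proofs use them. The links are fixed, and Lin.L.4 refers to the sample on which a fit is computed. The ball in NLin.L.7 is centered at $\theta_{\oc}^*$, and Lin.E.W in their Theorem 4(2) stands for NLin.E.W. Finally, the bound on the second term above is needed also for $w=1$. That bound is not displayed in NLin.L.7 or NLin.L.W.4, but it is a hypothesis of their Theorem 9, which they apply to the preliminary fits. We use it at the same place.
\end{remark}

\begin{remark}
Theorem \ref{thm:main} does not need Conditions Lin.V, Lin.V.W, M.W, M.W.a or NLin.Link.4 of SRR, nor a fourth moment of $\Upsilon$. Also, the proof in SRR selects the constant in $\lambda$ after fixing an error probability, whereas their statements assert one sequence $\lambda$. Lemma \ref{lem:score} supplies such a sequence.
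\end{remark}

\section{Literature review}\label{sec:lit}

The estimators and the double robustness theorem are due to SRR. Their analysis of the nuisance estimators adapts the restricted strong convexity method of \citet{Negahban} and uses bounds of \citet{Loh}. They omit the proofs of the nuisance rates for linear links and of the results for $\widehat\chi_{mix}$. Both are included here.

Related results hold under other assumptions. \citet{vdG} combines convexity with the contraction inequality for Lipschitz losses. The bounds of \citet{vdGM} for quasi-likelihood losses, and the model doubly robust intervals of \citet{Tan} and \citet{GhoshTan}, assume sparsity $o(\sqrt n)$ up to logarithms. \citet{BWZ} allow one model to be much less sparse, with bounded covariates and a propensity coefficient bounded in $\ell_1$. We know of no earlier short proof at the generality of SRR.

Several ingredients are borrowed. Bounding curvature from below by a quantity with light tails is the idea of the small-ball method \citep{KM,Mend18,LM}. The function $\sup_{0\le t\le1}(t|y|-t^2/2)$ is Huber's loss. The use of contraction for the empirical mean of $|\ip{u}|$ appears in \citet{PV}. Lemma \ref{lem:mult} is a special case, in expectation, of the type of multiplier inequality in \citet{Mend16}. We prove it directly by self-normalization, in the spirit of \citet{dlP}. Lemma \ref{lem:score} combines a standard truncation with the Efron--Stein bound for suprema \citep[Chapter 11]{BLM}, and Lemma \ref{lem:block} is the block argument of \citet{CRT} and \citet{BRT}.

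The use of cross-fitting with a population orthogonality condition is standard \citep{DML}. For wrong working models it is used by \citet{ZJB}; see also \citet{QZ}. The inequality that handles the variance estimator is used in the same way by \citet{SP}. What we add is the way these devices are combined in Proposition \ref{prop:curv} and Theorem \ref{thm:nuis}.

\section{Discussion}\label{sec:disc}

The proof shows where each sparsity requirement enters. The nuisance rates need only $s\log(p)/n\to0$. The product condition controls the bilinear remainder, both in the estimator and in its variance. The ultra sparsity requirement $\sqrt n\,r_a^2\to0$ is used once, in \eqref{eq:bias}, for an approximation error and a Taylor remainder. Both vanish if $\varphi_a$ is the identity and $a$ is exactly sparse, so in that case the requirement can be dropped. Like SRR, we assume that the limits $b^0$ and $b^1$ are approximately sparse, and we do not address when this holds.

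\section*{Appendix A: Asymptotic results for the estimators of the nuisance functions}

We study one fit, on a sample of size $n$, and drop the subscript $c$. The weight is $w=\omega(\ip{\beta})$, where $\omega>0$ is admissible and $\beta$ is deterministic with $\nm{\beta}_2=O(1)$. In the linear case $\omega\equiv1$. Put $\ell=\sqrt{\log(p)/n}$.

\begin{theorem}\label{thm:nuis}
Let $f$ be $s$-sparse with coefficient $\theta^*$, and let $r=\sqrt s\,\ell$. Assume Condition Lin, for this $s$ and this sample, or Condition NLin. Let $\xi=U(f,wX)$, and suppose that
\[
E\max_{j\le p}(\Pn\xi_j^2)^{1/2}\le K_0,\qquad \nm{E\xi}_2\le\delta\to0,
\]
where $K_0>0$ is a constant and $\delta=0$ in the linear case. Let $16K_0\ell\le\lambda=O(\ell)$. Then with probability tending to one \eqref{eq:loss} has a minimizer, and uniformly over its minimizers $\widehat\theta$,
\[
\nm{\widehat\theta-\theta^*}_2=O_P(r+\delta),\qquad\nm{\widehat\theta-\theta^*}_1=O_P\big((r+\delta)^2/\ell\big).
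\]
\end{theorem}

Let $F$ be the objective \eqref{eq:loss}. Put $\varrho=\varphi(\ip{\theta^*})-f$ and $B(x,y)=\psi(x+y)-\psi(x)-\varphi(x)y$. Then
\begin{equation}\label{eq:F}
F(\theta^*+\Delta)-F(\theta^*)=G(\Delta)+\langle\Pn\xi,\Delta\rangle+\lambda\big(\nm{\theta^*+\Delta}_1-\nm{\theta^*}_1\big),
\end{equation}
where
\[
G(\Delta)=\Pn\big[Sw\,B(\ip{\theta^*},\ip{\Delta})\big]+\Pn\big[Sw\varrho\ip{\Delta}\big].
\]

\begin{proposition}\label{prop:curv}
There are constants $\kappa,C>0$ and non-negative random variables $t_0=O_P(r)$ and $\eta$, with $(r+\delta)\eta=o_P(\ell)$, such that with probability tending to one
\begin{equation}\label{eq:curv}
G(\Delta)\ge t\big(\kappa\nm{\Delta}_2-\eta\nm{\Delta}_1-Ct\big)\qquad\text{for all }\Delta\in\R^p\text{ and all }t\in[t_0,1].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:curv}]
\emph{The linear case.} Let $N(\Delta)^2=\Pn[S\ip{\Delta}^2]$ and $t_0^2=\Pn[S\varrho^2]$. Since $E(S\mid Z)\le K$, Markov's inequality gives $t_0=O_P(r)$. Since $y^2/2+\varrho y\ge y^2/4-\varrho^2$,
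\[
G(\Delta)\ge N(\Delta)^2/4-t_0^2\ge tN(\Delta)-2t^2\qquad\text{for }t\ge t_0 .
\]
Lemma \ref{lem:block} now gives \eqref{eq:curv} with $\kappa=\sqrt k$ and $\eta=2\sqrt{K/d}$. Moreover $r\eta=2\ell\sqrt{Ks/d}=o(\ell)$.

\emph{The non-linear case.} For $T>0$ let
\[
H=\{S\ge1/T,\ |\ip{\theta^*}|\le T,\ |\ip{\beta}|\le T\}.
\]
Outside $H$ we have $S\le T^{-1}\{1+S|\ip{\theta^*}|+S|\ip{\beta}|\}$. So H\"older's inequality gives $E[S\ip{u}^21_{H^c}]\le C/T$ for every unit vector $u$. Fix $T$ so that this is at most $k/2$. By Cauchy--Schwarz,
\[
k/2\le E[S\ip{u}^21_H]\le\big(E[S^2|\ip{u}|^3]\big)^{1/2}\big(E[1_H|\ip{u}|]\big)^{1/2}.
\]
The first factor is bounded, so $E[1_H|\ip{u}|]\ge\kappa_0$ for a constant $\kappa_0>0$. By homogeneity and Lemma \ref{lem:mult} with $Y=1_H$, there is $\eta_1=O_P(\ell)$ such that
\begin{equation}\label{eq:L1}
\Pn[1_H|\ip{\Delta}|]\ge\kappa_0\nm{\Delta}_2-\eta_1\nm{\Delta}_1\qquad\text{for all }\Delta .
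\end{equation}

The functions $\omega$ and $\varphi'$ are continuous and positive. Hence there is a constant $c_0>0$ such that, on $H$, $Sw\,\varphi'(\ip{\theta^*}+v)\ge c_0$ for all $|v|\le1$. Taylor's formula reads
\[
B(x,y)=\int_0^\infty(|y|-v)_+\,\varphi'(x+v\operatorname{sign}y)\,dv .
\]
The integrand is non-negative. Keeping only $v\le t$, we get for all $t\in[0,1]$ and all $y$
\begin{equation}\label{eq:huber}
Sw\,B(\ip{\theta^*},y)\ge c_0\big(t\,1_H|y|-t^2/2\big).
\end{equation}

Next let $Y=Sw\varrho$. By H\"older's inequality and Lemma \ref{lem:mom},
\[
\nm{Y}_{L_{5/2}}\le\nm{S}_{L_4}\nm{w}_{L_{40}}\nm{\varrho}_{L_8}\le Cr .
\]
Bound $E[Y\ip{\Delta}]$ by Cauchy--Schwarz and the centered part by Lemma \ref{lem:mult}. This gives a constant $C_1$ and $\eta_2=O_P(\ell)$ such that
\begin{equation}\label{eq:approx}
|\Pn[Y\ip{\Delta}]|\le C_1r\nm{\Delta}_2+r\eta_2\nm{\Delta}_1\qquad\text{for all }\Delta .
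\end{equation}
Together, \eqref{eq:L1}--\eqref{eq:approx} give \eqref{eq:curv} with $\kappa=c_0\kappa_0/2$, $t_0=r\max(1,C_1/\kappa)$ and $\eta=c_0\eta_1+\eta_2$. Since $\eta=O_P(\ell)$ and $r+\delta\to0$, we have $(r+\delta)\eta=o_P(\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nuis}]
Because $\nm{\theta^*}_0\le s$,
\[
\nm{\theta^*+\Delta}_1-\nm{\theta^*}_1\ge\nm{\Delta}_1-2\sqrt s\nm{\Delta}_2 .
\]
By Lemma \ref{lem:score}, $|\langle\Pn\xi,\Delta\rangle|\le\frac\lambda2\nm{\Delta}_1+(\delta+\rho_0)\nm{\Delta}_2$ for all $\Delta$, with $\rho_0=O_P(n^{-1/2})$. Put $\rho=2\lambda\sqrt s+\delta+\rho_0$, which is $O_P(r+\delta)$. By \eqref{eq:F}, every $\Delta$ with $F(\theta^*+\Delta)\le F(\theta^*)$ satisfies
\[
G(\Delta)+\tfrac\lambda2\nm{\Delta}_1\le\rho\nm{\Delta}_2 .
\]
Take $t=\max(t_0,2\rho/\kappa)=O_P(r+\delta)$ in \eqref{eq:curv}. With probability tending to one, $t\le1$ and $t\eta\le\lambda/4$, and then
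\[
\frac{\kappa t}{2}\nm{\Delta}_2+\frac\lambda4\nm{\Delta}_1\le Ct^2 .
\]
This gives both rates on the whole set $\{F\le F(\theta^*)\}$. In particular that set is compact, so $F$ has a minimizer.
\end{proof}

\section*{Appendix B: Proof of Theorem \ref{thm:main}}

Put $\overline r_b=\sqrt{\overline s_b\log(p)/n}$, and fix a held-out fold.

\paragraph{Step 1: the nuisance estimators.}
Each fit uses at least $n/3$ observations. Condition S therefore gives the moment bound in Theorem \ref{thm:nuis} with $K_0=\sqrt3K$, and $\lambda$ is large enough for that theorem. For an unweighted fit, $E\xi=0$ by \eqref{eq:orth} or by Condition M; recall that $w^*=1$ when $b$ uses (U). Hence an unweighted fit for $c$ is within $O_P(r_c)$, in $\ell_2$, of the coefficient of its target.

Consider a weighted fit for $c$. Its preliminary fit $\widehat\beta$ comes from an independent fold, and $\nm{\widehat\beta-\beta^*}_2=O_P(r_{\oc})$. Fix $M>0$, and first replace $\widehat\beta$ by a deterministic $\beta$ with $\nm{\beta-\beta^*}_2\le Mr_{\oc}$. If the target is the true function $c$, then $E\xi=0$ by \eqref{eq:orth}, and we take $\delta=0$. Otherwise $c=b$, Condition M holds and $\beta^*=\theta_a^*$. By \eqref{eq:foc}, E.1 and Lemma \ref{lem:mom}, for every unit vector $u$,
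\[
\langle E\xi,u\rangle=E\,U_b\big(b^1,(w-w^*)\ip{u}\big)\le K\nm{w-w^*}_{L_4}\nm{\ip{u}}_{L_4}\le CMr_a ,
\]
and we take $\delta=CMr_a$. Theorem \ref{thm:nuis} applies to every such sequence $\beta$, including a nearly worst one, so its conclusion is uniform in $\beta$. Condition on $\widehat\beta$ and let $M$ grow. Since averaging two fits preserves the rates, we obtain
\[
\nm{\widehat\theta_a-\theta_a^*}_2=O_P(r_a),\qquad\nm{\widehat\theta_b-\theta_b^*}_2=O_P(\overline r_b),
\]
where $\theta_a^*$ and $\theta_b^*$ are the coefficients of $a$ and $b^1$.

From now on, expectations and $L_q$ norms are conditional on the training sample. Let $h_a=\widehat a-a$ and $h_b=\widehat b-b^1$. We claim that
\begin{equation}\label{eq:rates}
E[(1+S)h_a^2]=O_P(r_a^2),\qquad E[(1+S)h_b^2]=O_P(\overline r_b^{\,2}).
\end{equation}
In the non-linear case $E[(1+S)h^2]\le C\nm{h}_{L_4}^2$, and the claim follows from Lemma \ref{lem:mom} and the bound on the approximation error. In the linear case $E[(1+S)h^2]\le C\nm{h}_{L_2}^2$. With $\Delta=\widehat\theta_c-\theta_c^*$, Lemma \ref{lem:block} and both rates of Theorem \ref{thm:nuis} give
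\[
\nm{\ip{\Delta}}_{L_2}\le\sqrt K\big(\nm{\Delta}_2+\nm{\Delta}_1/\sqrt{s_c}\big)=O_P(r_c),
\]
and again it remains to add the approximation error.

\paragraph{Step 2: the expansion.}
By \eqref{eq:orth}, $E\Upsilon(a,b^1)=\chi+E\,U_a(a,b^1-b)=\chi$. By bilinearity,
\[
\Upsilon(\widehat a,\widehat b)-\Upsilon(a,b^1)=L+Q,\qquad L=U_b(b^1,h_a)+U_a(a,h_b),\quad Q=Sh_ah_b .
\]
From \eqref{eq:rates}, E.1 and Cauchy--Schwarz, $EL^2=o_P(1)$ and $E|Q|=O_P(r_a\overline r_b)$.

By \eqref{eq:orth}, $EL=E\,U_b(b^1,h_a)$, and this is zero under Condition R. Under Condition M put $g=w^*\ip{\widehat\theta_a-\theta_a^*}$. Then $E\,U_b(b^1,g)=0$ by \eqref{eq:foc}, so E.1 and Lemma \ref{lem:mom} give
\begin{equation}\label{eq:bias}
|EL|\le K\nm{h_a-g}_{L_2}\le K\nm{a-\varphi_a(\ip{\theta_a^*})}_{L_2}+O_P\big(\nm{\widehat\theta_a-\theta_a^*}_2^2\big)=O_P(r_a^2).
\end{equation}
The Taylor remainder is absent in the linear case. Under either condition, then, $EL=o_P(n^{-1/2})$.

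Let $\mathbb{P}'$ be the empirical mean on the held-out fold, which is independent of the training sample. The conditional Chebyshev and Markov inequalities give
\begin{equation}\label{eq:LQ}
\sqrt n\,\mathbb{P}'L=o_P(1),\qquad\mathbb{P}'L^2=o_P(1),\qquad\mathbb{P}'|Q|=O_P(r_a\overline r_b).
\end{equation}
Averaging over the folds proves (1), because $\sqrt n\,r_a\overline r_b=\sqrt{s_a\overline s_b/n}\,\log p$. Part (2) follows from E.2 and Lyapunov's central limit theorem.

\paragraph{Step 3: the variance.}
A sum of squares is at most the square of the sum of absolute values. Hence, under the assumptions of (2),
\[
\mathbb{P}'Q^2\le n(\mathbb{P}'|Q|)^2=O_P(nr_a^2\overline r_b^{\,2})=o_P(1).
\]
With \eqref{eq:LQ}, this shows that the empirical standard deviations of $\Upsilon(\widehat a,\widehat b)$ and $\Upsilon(a,b^1)$ on the fold differ by $o_P(1)$. By E.2 the variables $\{\Upsilon(a,b^1)-\chi\}^2$ are uniformly integrable. So the weak law of large numbers shows that the second standard deviation is $\sigma+o_P(1)$. As $\sigma^2\ge k$, part (3) follows. \qed

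\section*{Appendix C: Auxiliary technical results}

Let $\varepsilon,\varepsilon_1,\varepsilon_2,\dots$ be independent random signs, independent of the data. We use four standard inequalities.
\begin{itemize}
\item \emph{Symmetrization} \citep[Lemma 2.3.1]{VW}. For a class of integrable functions, $E\sup_f|(\Pn-E)f|\le2E\sup_f|\Pn[\varepsilon f]|$.
\item \emph{Contraction} \citep[Theorem 4.12]{LT}. If the $g_i$ are $1$-Lipschitz with $g_i(0)=0$ and $A\subset\R^n$ is bounded, then $E\sup_{x\in A}|\sum_i\varepsilon_ig_i(x_i)|\le2E\sup_{x\in A}|\sum_i\varepsilon_ix_i|$.
\item \emph{Maximal inequality} \citep[Section 2.5]{BLM}. For real numbers $x_{ij}$, $E\max_{j\le p}|\sum_i\varepsilon_ix_{ij}|\le\sqrt{2\log(2p)}\,\max_j(\sum_ix_{ij}^2)^{1/2}$.
\item \emph{Efron--Stein} \citep[Theorem 3.1]{BLM}. Let $V$ be a square integrable function of independent variables, and let $V_i$ be its value when the $i$th variable is replaced by an independent copy. Then $\operatorname{Var}V\le\sum_iE(V-V_i)_+^2$.
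\end{itemize}
As before $\ell=\sqrt{\log(p)/n}$. Note that $\log(2p)\le2\log p$.

\begin{lemma}\label{lem:mom}
Assume Condition NLin, let $h$ be admissible, and fix $q\ge1$. Uniformly for $\theta,\theta'$ in a ball of fixed radius around the origin,
\begin{gather*}
\nm{h(\ip{\theta})}_{L_q}\le C,\qquad\nm{h(\ip{\theta})-h(\ip{\theta'})}_{L_q}\le C\nm{\theta-\theta'}_2,\\
\nm{\varphi_c(\ip{\theta})-\varphi_c(\ip{\theta'})-\varphi_c'(\ip{\theta'})\ip{\theta-\theta'}}_{L_q}\le C\nm{\theta-\theta'}_2^2 .
\end{gather*}
\end{lemma}

\begin{proof}
By admissibility and the mean value theorem, the two differences are bounded pointwise by $Ke^{2K(|\ip{\theta}|+|\ip{\theta'}|)}|\ip{\theta-\theta'}|^i$, with $i=1$ and $i=2$ respectively. Apply H\"older's inequality and sub-Gaussianity. The first bound follows by taking $\theta'=0$.
\end{proof}

\begin{lemma}\label{lem:block}
Let $N$ be a seminorm on $\R^p$ with $N(u)\le\sqrt K\nm{u}_2$ whenever $\nm{u}_0\le d$. Then $N(\Delta)\le\sqrt K(\nm{\Delta}_2+\nm{\Delta}_1/\sqrt d)$ for all $\Delta$. If also $N(u)\ge\sqrt k\nm{u}_2$ whenever $\nm{u}_0\le d$, then $N(\Delta)\ge\sqrt k\nm{\Delta}_2-2\sqrt{K/d}\,\nm{\Delta}_1$.
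\end{lemma}

\begin{proof}
Order the coordinates by decreasing absolute value and write $\Delta=\Delta_0+\Delta_1+\cdots$ in blocks of $d$ coordinates. Then $\nm{\Delta_i}_2\le\nm{\Delta_{i-1}}_1/\sqrt d$ for $i\ge1$, so $\sum_{i\ge1}\nm{\Delta_i}_2\le\nm{\Delta}_1/\sqrt d$. Both claims follow from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:mult}
Suppose that $\nm{X_j}_{\psi_2}\le K$ for all $j$. Let $Y$ be a function of $O$, and let $g(x)=x$ or $g(x)=|x|$. Then, with $C$ depending only on $K$,
\[
E\sup_{\nm{u}_1\le1}\big|(\Pn-E)[Yg(\ip{u})]\big|\le C\nm{Y}_{L_{5/2}}\,\ell .
\]
\end{lemma}

\begin{proof}
We may assume $\nm{Y}_{L_{5/2}}=1$. The summand is either $\langle u,YX\rangle$ or $\operatorname{sign}(Y)|\langle u,YX\rangle|$. By symmetrization and contraction, the left side is at most $4E\nm{\Pn[\varepsilon YX]}_\infty$.

By sub-Gaussianity we can choose $A=A(K)$ so that $\nm{X_j^2\exp(X_j^2/(4A))}_{L_5}\le C$. From $\cosh z\le1+z^2e^{|z|}$ and $|xy|\le Ay^2+x^2/(4A)$ we get
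\[
e^{-Ay^2}\cosh(xy)\le1+y^2x^2e^{x^2/(4A)} .
\]
Take $x=X_j$ and $y=\ell Y$. H\"older's inequality yields $E\exp(\pm\ell\varepsilon YX_j-A\ell^2Y^2)\le e^{C\ell^2}$. Multiply over the $n$ observations, sum over the $2p$ choices of coordinate and sign, and apply Jensen's inequality:
\[
E\big\{n\ell\nm{\Pn[\varepsilon YX]}_\infty-An\ell^2\,\Pn Y^2\big\}\le\log(2p)+Cn\ell^2 .
\]
Since $EY^2\le1$ and $\log(2p)\le2n\ell^2$, this gives $E\nm{\Pn[\varepsilon YX]}_\infty\le(2+A+C)\ell$.
\end{proof}

\begin{lemma}\label{lem:score}
Let $\xi\in\R^p$ be a function of $O$ such that $W=\max_j(\Pn\xi_j^2)^{1/2}$ satisfies $EW\le K_0$, and let $\lambda\ge16K_0\ell$. Then there is $\rho_0=O_P(n^{-1/2})$ such that
\[
|\langle(\Pn-E)\xi,\Delta\rangle|\le\tfrac\lambda2\nm{\Delta}_1+\rho_0\nm{\Delta}_2\qquad\text{for all }\Delta .
\]
\end{lemma}

\begin{proof}
By scaling take $K_0=1$. Let $y_i=\xi(O_i)/\sqrt n$ and $T=\nm{\sum_i(y_i-Ey_i)}_\infty$. Symmetrization and the maximal inequality give $ET\le4\sqrt{\log p}$. We show next that $E|T-ET|\le9$.

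Let $z_i=y_i1\{\nm{y_i}_\infty\le2\}$. As $\max_i\nm{y_i}_\infty\le W$, with probability at least $1/2$ no $y_i$ is truncated. The events that $y_i$ alone is truncated are disjoint, so by independence
\[
1\ge EW\ge\tfrac12\sum_iE\nm{y_i-z_i}_\infty .
\]
Hence $\widetilde T=\nm{\sum_i(z_i-Ey_i)}_\infty$ satisfies $E|T-\widetilde T|\le2$.

Let $\widetilde W=\max_j(\sum_iz_{ij}^2)^{1/2}\le W$, with the maximum attained at $j$. Replacing $z_i$ by a copy $z_i'$ lowers $\widetilde W$ by at most $z_{ij}^2/\widetilde W$ (read as $0$ if $\widetilde W=0$). The squares of these amounts sum to at most $4$. By Efron--Stein, $E\widetilde W^2\le5$. The same replacement lowers $\widetilde T$ by at most $|z_{ij}-z_{ij}'|$, where $j$ now attains $\widetilde T$. So $\operatorname{Var}\widetilde T\le4E\widetilde W^2\le20$, and $E|T-ET|\le4+\sqrt{20}\le9$.

Thus $D=(T-ET)_+=O_P(1)$ and $\nm{(\Pn-E)\xi}_\infty\le\lambda/4+D/\sqrt n$. If $D\le4\sqrt{\log p}$, the last bound is at most $\lambda/2$. Otherwise $\nm{\Delta}_1\le\sqrt p\,\nm{\Delta}_2\le e^{D^2/32}\nm{\Delta}_2$. In both cases the claim holds with $\rho_0=n^{-1/2}De^{D^2/32}$.
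\end{proof}

\end{document}
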